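\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[Transmission problems with complex conductivities]{Optimal estimates for transmission problems with complex or sign-changing conductivities}
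\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two closely located inclusions of arbitrary shape in $\bR^n$, $n\ge2$, with complex conductivities $k_1,k_2\ne0,-1$. Let $\tau=\frac{(k_1-1)(k_2-1)}{(k_1+1)(k_2+1)}$. We prove that piecewise Schauder estimates hold uniformly in the distance $\eps$ between the inclusions if and only if $\tau\notin[1,\infty)$. No coercivity is assumed. For every $\tau$ and for interfaces of Gevrey class $2$, we bound the $L^2$ norm of the derivatives of order $m+1$ by $C^{m+1}(m!)^2\Lambda^m$ times that of the gradient, with an explicit $\Lambda=\Lambda(\tau,\eps)$. Two disks show that the factor $(m!)^2$ and the rate $\Lambda$ are optimal.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the conductivity equation
\begin{equation}\label{main}
\dv(a(x)Du)=\dv f\quad\mbox{in }B_1\subset\bR^n,\qquad a=k_1\chi_{\cB_1}+k_2\chi_{\cB_2}+\chi_{\cB_0},
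\end{equation}
near a point where two inclusions almost touch. Here $n\ge2$, $x=(x',x_n)$, and
$$
\cB_1=\{x_n>h_1(x')\},\quad \cB_0=\{h_2(x')<x_n<h_1(x')\},\quad \cB_2=\{x_n<h_2(x')\},
$$
where $h_1-h_2\ge\eps$ on $\bR^{n-1}$ for some $\eps\in(0,1/2)$. We assume no convexity, and the interfaces $\Gamma_j=\{x_n=h_j(x')\}$ may be close on an arbitrary set. The conductivities are numbers $k_1,k_2\in\bC\setminus\{0,-1\}$. Complex values describe lossy materials, and negative values describe metals at optical frequencies. At $k_j=-1$, even the problem with one interface is not elliptic. We put
$$
\alpha_j=\frac{k_j-1}{k_j+1},\qquad \tau=\alpha_1\alpha_2,\qquad F=f/a.
$$

For fixed positive $k_1,k_2$, gradient bounds independent of $\eps$ go back to Bonnetier and Vogelius \cite{BV}, Li and Vogelius \cite{LV}, and Li and Nirenberg \cite{LN}. Higher derivatives were treated by Dong and Xu \cite{DX} and Kim \cite{Kim}. These bounds degenerate when both conductivities tend to $0$ or both tend to $\infty$; see \cite{AKL} and the survey \cite{DY2}. For two disks, Dong and Li \cite{DL} proved that $|D^mu|\le C(1-|\tau|+\sqrt\eps)^{-m}$.

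Ji and Kang \cite{JK} found that the gradient does not blow up for two disks with $0<k_1<1<k_2$. Dong and Yang \cite[Theorem 1.1]{DY} then bounded $D^mu$ independently of $\eps$, $k_1$, and $k_2$ in this setting, for $-1<\tau<-1/2$ and piecewise $C^{2m-1,\mu}$ data. Kang \cite{Kang} asked about other shapes and higher dimensions. Gong and Li \cite{GL} recently obtained sharp bounds for two balls in $\bR^3$ and all positive conductivities. In particular, they bound $D^mu$ uniformly when $(k_1-1)(k_2-1)\le0$, for piecewise $C^{m-1,\mu}$ data.

For complex conductivities, Kang, Kim, Lee, Shin, and Yu \cite{KKLSY} determined when the problem for two disks at a fixed distance is solvable. The Neumann--Poincar\'e spectrum of nearly touching and touching planar inclusions is studied in \cite{BT,JL}.

Our first theorem identifies all pairs $(k_1,k_2)$ for which uniform Schauder estimates hold. Throughout the paper we assume $|\alpha_1|,|\alpha_2|\le M$ with $M\ge1$, and we write
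$$
d=\dist(\tau,[1,\infty)),\qquad \sigma=|1-\tau|.
$$
Derivatives are taken in each phase separately. The piecewise $C^m$ norm and $C^\mu$ seminorm in a ball $B$ are denoted by $\|\cdot\|_{m;B}$ and $[\,\cdot\,]_{\mu;B}$, and $\|u\|_{m,\mu;B}=\|u\|_{m;B}+[D^mu]_{\mu;B}$.

\begin{theorem}\label{thm1}
Let $m\ge1$, $\mu\in(0,1)$, and $\|h_j\|_{C^{m,\mu}(\bR^{n-1})}\le L$.

\textup{(a)} If $d\ge d_0>0$, then every weak solution $u\in H^1(B_1)$ of \eqref{main} satisfies
\begin{equation}\label{schauder}
\|u\|_{m,\mu;B_{1/2}}\le C\big(\|u\|_{L^2(B_1)}+\|F\|_{m-1,\mu;B_1}\big),
\end{equation}
where $C$ depends only on $n,m,\mu,L,M$, and $d_0$.

\textup{(b)} Let $h_1=h+\eps$, where $h\ge h_2$ are any fixed $C^{m,\mu}$ functions that vanish at the origin together with their gradients. If $\tau\in[1,\infty)$, then \eqref{schauder} does not hold with a constant independent of $\eps$.
\end{theorem}

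For $0<k_1\le1\le k_2$ one can take $M=d_0=1$. Thus (a) extends the theorem of Dong and Yang to all shapes and dimensions, with no loss of derivatives. For real conductivities of any sign, the condition $\tau\notin[1,\infty)$ reads
$$
(k_1+k_2)(k_1+1)(k_2+1)>0.
$$
It holds, for example, whenever $|k_1|<1<|k_2|$. In this range the energy may be indefinite, and the series of reflections in \cite{DL,DY} may diverge.

The second theorem gives the dependence of the constant on $m$, on the conductivities, and on $\eps$. It covers every $\tau$, including $\tau\in[1,\infty)$. Define
$$
\Lambda=\frac{\sigma+\sqrt\eps}{(d+\sqrt\eps)^2},\qquad \kappa=1+\min\{|k_1|,|k_2|\},\qquad \omega=\chi_{\cB_0}+\kappa\chi_{\cB_1\cup\cB_2}.
$$
The weight $\omega$ is comparable to $1$ unless both conductivities are large.

\begin{theorem}\label{thm2}
Assume that $|D^\gamma h_j|\le L^{|\gamma|+1}(|\gamma|!)^2$ for all multi-indices $\gamma$, where $L\ge1$. Let $u\in H^1(B_1)$ be a weak solution of \eqref{main} with
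$$
\|\omega Du\|_{L^2(B_1)}\le A,\qquad \Lambda\|\omega D^\gamma F\|_{L^\infty(B_1)}\le AL^{|\gamma|}(|\gamma|!)^2\quad\mbox{for all }\gamma.
$$
Then for every $m\ge0$,
\begin{equation}\label{rate}
\|\omega D^{m+1}u\|_{L^2(B_{1/2})}+\Lambda^{-n/2}\|\omega D^{m+1}u\|_{L^\infty(B_{1/2})}\le C^{m+1}(m!)^2\Lambda^mA,
\end{equation}
where $C$ depends only on $n$, $L$, and $M$.
\end{theorem}

When $\tau\le0$ we have $\Lambda\sim1$, so for such data the constant in \cite{DY} is at most $C^m(m!)^2$. When $0<\tau\le1$ we have $\Lambda=(1-\tau+\sqrt\eps)^{-1}$, the rate in \cite{DL}. When $k_1=k_2=k+i\eta$, with $k<0$ fixed, $k\ne-1$, and $\eta$ small, we have $\Lambda\sim(\eta^2+\eps)^{-1}$.

To discuss optimality, let $\cB_1,\cB_2\subset\bR^2$ be the unit disks centered at $(\pm(1+\eps/2),0)$. Set
$$
\cK_m=\sup\frac{\|\omega D^{m+1}u\|_{L^2(B_3)}}{\|\omega Du\|_{L^2(B_4)}},
$$
where $u$ ranges over the nonconstant $H^1$ solutions of $\dv(aDu)=0$ in $B_4$. Theorem \ref{thm2} and a covering give $\cK_m\le C^{m+1}(m!)^2\Lambda^m$.

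\begin{theorem}\label{thm3}
\textup{(a)} For $m\ge1$ there are $c,\Lambda_0>0$, depending only on $m$ and $M$, such that
$$
\cK_m\ge c\,\Lambda^m\Big(\log\Big(2+\frac1{\sigma+\sqrt\eps}\Big)\Big)^{-1/2}\quad\mbox{whenever }\Lambda\ge\Lambda_0.
$$

\textup{(b)} If $\tau\notin[1,\infty)$ and $|\tau|\ge1/2$, then, with $C$ depending only on $M$,
$$
\frac{\sigma}{Cd^2}\le\limsup_{m\to\infty}\Big(\frac{\sup_\eps\cK_m}{(m!)^2}\Big)^{1/m}\le\frac{C\sigma}{d^2}.
$$
\end{theorem}

Hence, for fixed $m$, the $L^2$ bound in \eqref{rate} is sharp when $\tau$ stays away from $1$, and it is sharp up to the square root of a logarithm near $\tau=1$. Its growth in $m$, uniformly in $\eps$, is sharp with no logarithm. We do not claim that the extra factor $\Lambda^{n/2}$ in the pointwise bound is optimal. For balls with positive conductivities, the pointwise bounds of \cite{DL,GL} are more precise.

Theorem \ref{thm1} is proved by the scaling method of Simon \cite{Si}. For Theorem \ref{thm2}, we write the interaction of the interfaces as $I-\tau\Pi_1\Pi_2\Pi_1$ up to lower order terms, where $\Pi_1,\Pi_2$ are orthogonal projections. This is in the spirit of Poincar\'e's variational problem \cite{KPS,BT}. The self-adjointness of a double reflection was used for two balls in \cite{GL}, and reflections are a standard tool for sign-changing coefficients \cite{BCC}. We then differentiate along the vector fields of Dong and Xu \cite{DX}.

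Section 2 fixes notation and collects facts about one interface. Section 3 contains the proof of Theorem \ref{thm1}. Theorem \ref{thm2} is proved in Sections 4 and 5, and Theorem \ref{thm3} in Section 6.

\section{Preliminary}

We write $g_j=g|_{\cB_j}$, $\delta=h_1-h_2$, and $N_j=(-Dh_j,1)$. Components of vectors carry superscripts. Functions on $\Gamma_j$ are regarded as functions of $x'$. Equation \eqref{main} says that $\Delta u=\dv F$ in each phase, and that on $\Gamma_j$
\begin{equation}\label{trans}
u_j=u_0,\qquad \big((1+\alpha_j)(Du-F)_j-(1-\alpha_j)(Du-F)_0\big)\cdot N_j=0.
\end{equation}
By symmetry we assume $|k_1|\le|k_2|$. Since $1-\alpha_j=2/(1+k_j)$ and $\sigma\le|1-\alpha_1|+M|1-\alpha_2|$, we have
\begin{equation}\label{kappa}
\kappa|1-\alpha_1|\ge2,\qquad \kappa|1-\alpha_j|\le C,\qquad d\le\sigma\le C/\kappa,\qquad \Lambda\ge1/C.
\end{equation}
Moreover $|1-\tau t|\ge\max\{td,1-M^2t\}$ for $t\in[0,1]$, so that
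\begin{equation}\label{segment}
|1-\tau t|\ge d/C\quad\mbox{for }t\in[0,1].
\end{equation}

Under the regularity assumptions of Theorem \ref{thm1}, weak solutions are locally piecewise $C^{m,\mu}$, with bounds that may depend on $\eps$. To see this, flatten $\Gamma_j$ near one of its points by a map whose differential at that point is orthogonal, and let $u_0^*$ be the even reflection of $u_0$. Since $k_j\ne-1$, the pair $(u_j-u_0^*,\,k_ju_j+u_0^*)$ determines $u$. This pair solves a divergence form system with $C^{m-1,\mu}$ coefficients in a half ball, with a Dirichlet condition for the first component and a conormal condition for the second. At the center the system consists of two uncoupled Laplacians, so classical Schauder theory applies. In particular, $u$ is piecewise smooth in Theorem \ref{thm2}.

The theorems apply to two disjoint bounded inclusions by covering with small balls. In each ball one rescales and extends the interfaces to entire graphs by a cutoff function, which can be taken of Gevrey class $2$. An interface that is absent is placed outside the ball.

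In the rest of this section and in Sections 4 and 5, we assume the hypotheses of Theorem \ref{thm2}, and $C$ depends only on $n,L,M$. We abbreviate $\|\cdot\|=\|\cdot\|_{L^2}$ and $\|\cdot\|_U=\|\cdot\|_{L^2(U)}$. Replace $h_j$ by $\chi h_j+(1-\chi)h_j(0)$, where $\chi\in C_c^\infty(\{|x'|<3\})$, $0\le\chi\le1$, and $\chi=1$ for $|x'|\le2$. This preserves $\delta\ge\eps$ and changes nothing in $B_1$. We can then work in
$$
\cT=(\bR/8\mathbb Z)^{n-1}\times(-L-2,L+2).
$$
Let $\cH=H_0^1(\cT)$ with the inner product $\langle v,\phi\rangle=\int Dv\cdot D\bar\phi$. Let $\cS_j\subset\cH$ consist of the functions harmonic off $\Gamma_j$. The orthogonal projection $\Pi_j$ onto $\cS_j$ preserves the trace on $\Gamma_j$.

\begin{lemma}\label{layer}
Let $v,\phi\in\cS_j$, $\rho=\dist(\cdot,\Gamma_j)$, and $0<t\le1$. Then
\begin{gather}
\|\rho Dv\|\le2\|v\|\le C\|v\|_{\cB_j},\label{L1}\\
\Big|2\int_{\cB_j}Dv\cdot D\bar\phi-\langle v,\phi\rangle\Big|\le C\|v\|\,\|\phi\|_\cH,\label{L2}\\
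\|v\|_\cH^2\le C(1+t/\eps)\|Dv\|_{\cB_0}^2+Ct^{-2}\|v\|^2.\label{L3}
\end{gather}
\end{lemma}

\begin{proof}
Put $U=\cT\setminus\overline{\cB_j}$. Testing $\Delta v=0$ with $\rho^2\bar v$ gives the first inequality in \eqref{L1}. Let $g\in H^2(U)\cap H_0^1(U)$ solve $\Delta g=v$, and extend it to $H^2(\cT)\cap\cH$ with norm at most $C\|v\|_U$. As $g=0$ on $\Gamma_j$, we have $\int_\cT v\Delta\bar g=-\langle v,g\rangle=0$. Hence $\|v\|_U^2\le C\|v\|_{\cB_j}\|v\|_U$, which proves \eqref{L1}.

The quantity in \eqref{L2} is $Q=(\int_{\cB_j}-\int_U)Dv\cdot D\bar\phi$. It depends on $v$ only through its trace on $\Gamma_j$. Fix a small $\rho_0$, and let $R$ be the reflection along normals in $\{\rho<2\rho_0\}$. Let $\chi$ be a cutoff function supported in this set and equal to $1$ for $\rho<\rho_0$. Replace $v$ by $\chi v$ in $\cB_j$ and by $(\chi v)\circ R$ in $U$. Since $DR$ is orthogonal up to $O(\rho)$, a change of variables gives
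$$
Q=\int_{\cB_j}D(\chi v)\cdot D(\bar\phi-\bar\phi\circ R)+O\big(\|\rho D(\chi v)\|\,\|\phi\|_\cH\big).
$$
Now $\phi-\phi\circ R=0$ on $\Gamma_j$, and $|\Delta(\chi v)|\le C(|v|+\rho|Dv|)$ in $\cB_j$. Integration by parts and \eqref{L1} give \eqref{L2}.

Finally, let $\Sigma_r=U\cap\{\rho=r\}$ and $I(r)=\int_{\Sigma_r}|Dv|^2$ for $0<r\le\rho_0$. Since $|Dv|^2$ is subharmonic in $U$, interior estimates give
$$
\int_{\Sigma_r}\partial_\rho|Dv|^2\le\int_{\Sigma_{\rho_0}}\partial_\rho|Dv|^2\le C\|v\|^2.
$$
Thus $I'\le CI+C\|v\|^2$, and so $I(r)\le CI(r')+C\|v\|^2$ for $r'<r$. We have $\Sigma_{r'}\subset\cB_0$ for $r'<c\eps$. Averaging in $r'$ yields $I(r)\le C\eps^{-1}\|Dv\|_{\cB_0}^2+C\|v\|^2$ for $r\ge c\eps$. Use this where $c\eps\le\rho<t\rho_0$, and use \eqref{L1} where $\rho\ge t\rho_0$. It follows that $\|Dv\|_U^2$ is bounded by the right-hand side of \eqref{L3}. By \eqref{L2}, $\|v\|_\cH^2\le2\|Dv\|_U^2+C\|v\|\|v\|_\cH$, and \eqref{L3} follows.
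\end{proof}

Following \cite{DX}, define $\ell_i=e_i+b^ie_n$ for $i<n$, where
$$
b=Dh_j\ \mbox{ in }\cB_j\ (j=1,2),\qquad b=Dh_2+\frac{x_n-h_2}{\delta}D\delta\ \mbox{ in }\cB_0.
$$
These fields are bounded, continuous, and tangent to both interfaces. Since $\delta\ge0$ and $D^2\delta$ is bounded, we have $|D\delta|^2\le C\delta$. Therefore
\begin{equation}\label{Db}
|Db|\le C\ \mbox{ in }\cB_1\cup\cB_2,\qquad |Db|\le C\delta^{-1/2}\ \mbox{ in }\cB_0.
\end{equation}

\section{Proof of Theorem \ref{thm1}}

The condition on $\tau$ enters through a Liouville theorem, in which the middle layer may have zero thickness.

\begin{lemma}\label{liouville}
Let $t\ge0$, $P_1=\{y_n\ge t\}$, $P_0=\{0\le y_n\le t\}$, and $P_2=\{y_n\le0\}$. Let $V_j=(V_j',V_j^n):P_j\to\bC^n$ have finite $C^\mu$ seminorm and be divergence and curl free in the interior of $P_j$. Suppose that $V_j'-V_0'$ and $(1+\alpha_j)V_j^n-(1-\alpha_j)V_0^n$ are constant on $P_j\cap P_0$ for $j=1,2$, where $\alpha_1,\alpha_2\in\bC$ and $\tau=\alpha_1\alpha_2\notin[1,\infty)$. Then each $V_j$ is constant.
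\end{lemma}

\begin{proof}
Convolve in $y'$ with a function $\varphi$ such that $\hat\varphi\in C_c^\infty(\bR^{n-1}\setminus\{0\})$. Since $\int\varphi=0$, the new fields are bounded and the constants in the interface conditions disappear. Their Fourier transforms $\hat V_j$ in $y'$ are distributions supported in a compact set away from $\xi=0$. Put $p_j=\hat V_j^n$ and $q_j=-i\xi\cdot\hat V_j'/|\xi|$. The equations give
$$
\partial_n(p_j\pm q_j)=\pm|\xi|(p_j\pm q_j),\qquad \hat V_j'=i\xi q_j/|\xi|.
$$
If $t=0$, the last identity for $j=0$ follows from the interface condition. Boundedness forces $p_1+q_1=0$ and $p_2-q_2=0$. The interface conditions then give
$$
p_0+q_0=\alpha_1(p_0-q_0)\ \mbox{ at }y_n=t,\qquad p_0-q_0=\alpha_2(p_0+q_0)\ \mbox{ at }y_n=0.
$$
Hence $(1-\tau e^{-2t|\xi|})(p_0+q_0)=0$ at $y_n=0$. The first factor never vanishes, so $p_0=q_0=0$. Then $q_1$ and $q_2$ vanish on the interfaces, and all $\hat V_j$ vanish.

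As $\varphi$ is arbitrary, the original $V_j$ are polynomials in $y'$. The H\"older bound makes them independent of $y'$, and the equations then give $\partial_nV_j=0$.
\end{proof}

In the next two lemmas the hypotheses and the dependence of constants are those of Theorem \ref{thm1}(a).

\begin{lemma}\label{blowup}
There is $R\ge2$ with the following property. If $x,\tilde x$ lie in the same phase, $\rho=|x-\tilde x|>0$, and $B=B_{R\rho}(x)\Subset B_1$, then
$$
\rho^{-\mu}|D^mu(x)-D^mu(\tilde x)|\le\tfrac14[D^mu]_{\mu;B}+R\big(\|u\|_{m;B}+\|F\|_{m-1,\mu;B}\big).
$$
\end{lemma}

\begin{proof}
Otherwise there is a counterexample for each integer $R$, with its own interfaces and conductivities. Normalize it by $[D^mu]_{\mu;B}=1$. As $R\to\infty$,
\begin{equation}\label{small}
\rho\to0,\qquad\|u\|_{m;B}+\|F\|_{m-1,\mu;B}\to0.
\end{equation}
Write points as $x+\rho y$ and pass to a subsequence. The $\alpha_j$ converge, and the limit of $\tau$ is not in $[1,\infty)$. Each rescaled interface either leaves every compact set or converges in $C^1_{\rm loc}$ to a hyperplane. If there are two hyperplanes, they are parallel because the graphs are ordered. They may coincide.

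For each phase that does not escape to infinity, consider
$$
\rho^{-\mu}\big(D^mu_j(x+\rho y)-D^mu_j(x+\rho y_j)\big),
$$
where $y_j$ is a bounded sequence of points of the rescaled phase. Extend these tensors to $\bR^n$ with bounded $C^\mu$ seminorms. A subsequence converges locally uniformly to some $W_j$. On the closed limiting phase $W_j$ is symmetric. For $m\ge2$ it is also trace free there, by \eqref{small} and $\Delta u=\dv F$. For the phase containing $x$, there is a point $e$ of the closed limiting phase with
\begin{equation}\label{noncon}
|W_j(0)-W_j(e)|\ge1/4.
\end{equation}
If fewer than two hyperplanes remain, insert parallel fictitious ones with $\alpha_j=0$. Fix vectors $\xi_1,\dots,\xi_{m-1}$ parallel to the hyperplanes, and set $V_j=W_j[\xi_1,\dots,\xi_{m-1},\cdot\,]$. By \eqref{small}, $V_j$ is divergence and curl free in the interior of its phase.

Differentiate the two identities in \eqref{trans} in $x'$, respectively $m$ and $m-1$ times. On a part of $\Gamma_j$ within distance $O(\rho)$ of $x$, every term not containing $D^mu$ has oscillation $o(\rho^\mu)$, by \eqref{small}. In the remaining terms, freezing $Dh_j$ at $x'$ causes an error $O(\rho^\mu\|u\|_{m;B})=o(\rho^\mu)$. After a rotation, the $V_j$ therefore satisfy the hypotheses of Lemma \ref{liouville}, and they are constant.

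A symmetric trace free tensor is determined by its components with at most one normal index. So each $W_j$ is constant on its closed phase, contrary to \eqref{noncon}.
\end{proof}

\begin{lemma}\label{interp}
If $B_r(x)\Subset B_1$, then
$$
\sum_{l\le m}|D^lu(x)|\le Cr^\mu\|u\|_{m,\mu;B_r(x)}+Cr^{-m-n/2}\|u\|_{L^2(B_1)}+C\|F\|_{m-1;B_1}.
$$
\end{lemma}

\begin{proof}
If $x\in\cB_1\cup\cB_2$ or $\delta(x')\ge r/2$, then $x$ is the vertex of a cone in its phase with fixed aperture and height $cr$. The bound follows by comparing $u$ with its Taylor polynomial on this cone. The same argument applies to $u_1$ at points of $\Gamma_1$.

Otherwise $x\in\cB_0$ is within $r/2$ of $\bar x=(x',h_1(x'))$, and it suffices to estimate the derivatives of $u_0$ at $\bar x$. By \eqref{kappa}, $|k_1|\le C/d_0$. On $\Gamma_1$, with unit normal $\nu$,
$$
Du_0=Du_1+\big(((k_1-1)Du_1+F_0-k_1F_1)\cdot\nu\big)\nu.
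$$
Tangential differentiation controls the components of $D^lu_0$ with at most one normal index, up to derivatives of lower order. The equation controls the other components. By induction on $l$,
$$
\sum_{l\le m}|D^lu_0(\bar x)|\le C\sum_{l\le m}|D^lu_1(\bar x)|+C\|F\|_{m-1;B_1},
$$
and we apply the first case in $B_{r/2}(\bar x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
(a) Let $\Phi(s)=\|u\|_{m,\mu;B_s}$, which is finite for $s<1$. Take $1/2\le s<t\le3/4$ and $s'=(s+t)/2$. Apply Lemma \ref{blowup} to the pairs in $B_s$ with $R\rho<s'-s$, and use the supremum of $D^mu$ for the other pairs. This gives
$$
\Phi(s)\le\tfrac14\Phi(t)+C(t-s)^{-\mu}\big(\|u\|_{m;B_{s'}}+\|F\|_{m-1,\mu;B_1}\big).
$$
By Lemma \ref{interp} with $r=c(t-s)$ and $c$ small,
$$
\Phi(s)\le\tfrac12\Phi(t)+C(t-s)^{-m-\mu-n/2}\big(\|u\|_{L^2(B_1)}+\|F\|_{m-1,\mu;B_1}\big).
$$
Iterating along the radii $3/4-\theta^i/4$, with $\theta<1$ close to $1$, we obtain \eqref{schauder}.

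(b) Suppose that \eqref{schauder} holds uniformly in $\eps$. First let $\tau=e^{2t}$ with $t>0$. Define $p(y_n)$ to be
$$
(1-\alpha_2)e^{y_n},\qquad e^{y_n}-\alpha_2e^{-y_n},\qquad(\tau-\alpha_2)e^{-y_n}
$$
for $y_n<0$, $0<y_n<t$, and $y_n>t$, respectively. Put $U=e^{iy_1}p$, $U^*=ie^{iy_1}p'$, and $D^\perp=(\partial_n,0,\dots,0,-\partial_1)$. In this flat configuration $U$ and $aU^*$ are continuous, and $DU=D^\perp U^*$.

In the variable $y=tx/\eps$, the interfaces are graphs $\tilde h_1\to t$ and $\tilde h_2\to0$ in $C^{m,\mu}_{\rm loc}$ as $\eps\to0$. Thus $\Psi(y)=(y',t(y_n-\tilde h_2)/(\tilde h_1-\tilde h_2))$ tends to the identity in $C^{m,\mu}_{\rm loc}$. For $\chi\in C_c^\infty(\bR^n)$, the function $u=(\chi U)\circ\Psi$ solves the equation with
$$
F=Du-D^\perp\big((\chi U^*)\circ\Psi\big),
$$
because $a(Du-F)$ is $D^\perp$ of a Lipschitz function. Rescaling \eqref{schauder} and letting $\eps\to0$, we get
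$$
[D^m(\chi U)]_{\mu}\le C\big[D^{m-1}\big(D(\chi U)-D^\perp(\chi U^*)\big)\big]_{\mu}.
$$
Take $\chi=1$ near $0$, replace it by $\chi(\cdot/R)$, and let $R\to\infty$. Then $[D^mU]_\mu=0$, which is false.

If $\tau=1$, construct $U$ and $U^*$ with $\alpha_2$ replaced by $e^{2t}\alpha_2$, and let $k_2'$ be the corresponding conductivity. Multiply $U^*$ by $k_2'/k_2$ in $\{y_n<0\}$, so that $aU^*$ is continuous for the original $a$. The same argument gives $[D^mU]_\mu\le C|1-k_2'/k_2|[D^mU]_\mu$ with $C$ independent of $t$. This is false for small $t$.
\end{proof}

\section{First order derivative}

The following estimate replaces the energy inequality. Its main feature is that a source in the thin layer costs only $\sqrt\Lambda$.

\begin{proposition}\label{energy}
Let the function $w$ and the vector field $E$ be piecewise smooth and supported in $B_1$, with $\dv E=0$ in each phase. Put $G=Dw-E$ and, on $\Gamma_j$,
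$$
\varphi_j=w_j-w_0,\qquad\psi_j=\big((1+\alpha_j)E_j-(1-\alpha_j)E_0\big)\cdot N_j.
$$
Then $\|\omega Dw\|\le C\Lambda\cR+C\sqrt\Lambda\,g$, where $g=\|G\|_{\cB_0}$ and
$$
\cR=\sum_{j=1}^2\big(\kappa\|G\|_{\cB_j}+\kappa\|w\|_{\cB_j}+\|\varphi_j\|_{H^{1/2}}+\kappa\|\psi_j\|_{H^{-1/2}}\big).
$$
\end{proposition}

\begin{proof}
Let $\nu_j$ be the outer unit normal of $\cB_j$. Define $v_j,y_j\in\cS_j$ by
$$
\langle v_j,\phi\rangle=\int_{\Gamma_j}(E_j-E_0)\cdot\nu_j\,\bar\phi\quad(\phi\in\cH),\qquad y_j=w_j\ \mbox{ on }\Gamma_j.
$$
Then $\int E\cdot D\bar\phi=\langle v_1+v_2,\phi\rangle$. In $\cB_j$, the function $w-y_j$ has zero boundary values and $\Delta(w-y_j)=\dv G$. By the Poincar\'e inequality and \eqref{L1},
\begin{equation}\label{E1}
\|D(w-y_j)\|_{\cB_j}+\|E-Dy_j\|_{\cB_j}+\|y_j\|\le C\cR/\kappa.
\end{equation}
The definition of $\psi_j$ gives
$$
(1-\alpha_j)\langle v_j,\phi\rangle+2\alpha_j\int_{\cB_j}E\cdot D\bar\phi=\pm\int\psi_j\bar\phi\,dx'.
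$$
Taking $\phi\in\cS_j$ and using \eqref{E1} and \eqref{L2}, we find
\begin{equation}\label{E2}
\|(1-\alpha_j)v_j+\alpha_jy_j\|_\cH\le C\cR/\kappa.
\end{equation}
In particular, by \eqref{kappa} and \eqref{E1},
\begin{equation}\label{E3}
\|v_1\|\le C\cR.
\end{equation}

Lifting $\varphi_j$ into $\cB_j$, we obtain $\tilde w\in\cH$ with $\tilde w=w$ in $\cB_0$ and $\|D(\tilde w-w)\|_{\cB_j}\le C\cR$. Also $\|y_j-\Pi_j\tilde w\|_\cH\le C\cR$, since this element of $\cS_j$ has trace $\varphi_j$. The function $z=\tilde w-v_1-v_2$ satisfies
\begin{equation}\label{E4}
|\langle z,\phi\rangle|=\Big|\int(D\tilde w-E)\cdot D\bar\phi\Big|\le C\cR\|\phi\|_\cH+g\|D\phi\|_{\cB_0},
\end{equation}
and \eqref{E2} implies
\begin{equation}\label{E5}
\|v_1+\alpha_1\Pi_1(v_2+z)\|_\cH+\|v_2+\alpha_2\Pi_2(v_1+z)\|_\cH\le C\cR.
\end{equation}

Set $y=\Pi_2v_1$ and
$$
X=\|v_1\|_\cH,\qquad Y=\|v_1-y\|_\cH,\qquad Z=\|Dv_1\|_{\cB_0}.
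$$
Then $X^2=Y^2+\|y\|_\cH^2$ and $\|Dy\|_{\cB_0}\le Y+Z$. Pair both expressions in \eqref{E5} with $v_1$, eliminate $\langle v_2,v_1\rangle$, and use \eqref{E4} with $\phi=v_1$ and $\phi=y$. The result is
\begin{equation}\label{E6}
\big|X^2-\tau\|y\|_\cH^2\big|\le C\cR X+Cg(Y+Z).
\end{equation}
In $\cB_2$ we have $y=v_1$, so $\|y\|\le C\cR$ by \eqref{L1} and \eqref{E3}. Applying \eqref{L2} to $v_1$ and to $y$, we get
$$
Z^2=X^2-\|Dv_1\|_{\cB_1}^2-\|Dy\|_{\cB_2}^2\le\tfrac12Y^2+C\cR X.
$$
Since $X^2-\tau\|y\|_\cH^2=Y^2+(1-\tau)\|y\|_\cH^2$, \eqref{E6} now yields
\begin{equation}\label{E7}
Y^2+Z^2\le C(\sigma X^2+\cR X+g^2).
\end{equation}
We claim that
\begin{equation}\label{E8}
X\le C\Lambda\cR+C\sqrt\Lambda\,g.
\end{equation}
Let $c_0\in(0,1)$ be a small constant, to be fixed in Case 2.

\textbf{Case 1:} $d\ge\sqrt\eps$. By \eqref{segment}, \eqref{E6}, and \eqref{E7},
$$
dX^2\le C(\cR X+\sqrt\sigma\,gX+g^2).
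$$
This gives \eqref{E8}, because $1/d\le\sigma/d^2\le4\Lambda$.

\textbf{Case 2:} $d<\sqrt\eps$ and $\sigma\le c_0$. Now $4\Lambda\ge(\sigma+\sqrt\eps)/\eps$. Apply \eqref{L3} with $t=c_0\eps/(\sigma+\sqrt\eps)$. By \eqref{E3} and \eqref{E7},
$$
X^2\le C(1+t/\eps)(\sigma X^2+\cR X+g^2)+Ct^{-2}\cR^2.
$$
Since $(1+t/\eps)\sigma\le2c_0$, the term with $X^2$ is absorbed when $c_0$ is small. Then \eqref{E8} follows from $1+t/\eps+1/t\le C\Lambda$.

\textbf{Case 3:} $d<\sqrt\eps$ and $\sigma>c_0$. Here $1/\eps\le C\Lambda$. By \eqref{L1}, $\|Dy\|_{\cB_2}=\|Dv_1\|_{\cB_2}\le C\cR/\eps$. Hence $\|y\|_\cH\le C\cR/\eps$ by \eqref{L2}. As $Y,Z\le X$, \eqref{E6} gives $X\le C\cR/\eps+Cg$. The claim is proved.

By \eqref{E4} and \eqref{E5}, the $\cH$ norms of $z$, $v_2$, $\tilde w$, and $y_j$ are at most $C(X+\cR+g)$. Finally, \eqref{E2} says that $\|y_j-(1-\alpha_j)(y_j-v_j)\|_\cH\le C\cR/\kappa$. By \eqref{kappa}, $\kappa\|y_j\|_\cH$ is therefore also at most $C(X+\cR+g)$. We conclude by \eqref{E1} and \eqref{E8}.
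\end{proof}

We next introduce norms with a parameter $\lambda\ge1$. For a function $\varphi$ of $x'$ and a piecewise smooth $g$ supported in $B_1$, let
$$
|\varphi|_\lambda=\|\varphi\|_{H^{1/2}}+\lambda^{1/2}\|\varphi\|_{L^2},\qquad
\tn g=\|\omega Dg\|+\lambda\|\omega g\|+\big|g_0|_{\Gamma_1}\big|_\lambda.
$$
Integrating $\partial_n|g|^2$ on vertical segments and then using \eqref{Db}, we get
\begin{equation}\label{T1}
\int\sup_{x_n}|\omega g|^2\,dx'+\big\|\omega|Db|g\big\|^2\le C\lambda^{-1}\tn g^2.
\end{equation}
Also, for $j=1,2$,
\begin{equation}\label{T2}
\big|g_0|_{\Gamma_j}\big|_\lambda\le C\tn g,\qquad\kappa\big|g_j|_{\Gamma_j}\big|_\lambda\le C(\|\omega Dg\|+\lambda\|\omega g\|).
\end{equation}
For the trace of $g_0$ on $\Gamma_2$, one first continues $g_0$ into $\cB_1$ by lifting its trace on $\Gamma_1$, and then uses the trace theorem in $\{x_n>h_2\}$ together with \eqref{T1}.

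Multiplication by a Lipschitz function $\eta$ has norm at most $C(\|\eta\|_\infty+\lambda^{-1}\|D\eta\|_\infty)$ for both $|\cdot|_\lambda$ and $\tn\cdot$. For $|\cdot|_\lambda$ this follows by interpolation between $L^2$ and $H^1$. By \eqref{T1}, multiplication by a fixed smooth function of $b$ is also bounded for $\tn\cdot$, uniformly in $\lambda$.

For a vector field $V$, put $\cP V=|\dv V|+|\curl V|$. Let $T_jV$ be the vector function on $\Gamma_j$ with components
$$
(V_j-V_0)\cdot\ell_i\quad(i<n),\qquad\kappa\big((1+\alpha_j)V_j-(1-\alpha_j)V_0\big)\cdot N_j.
$$

\begin{proposition}\label{divcurl}
There is $K_0=K_0(n,L,M)$ such that, for $\lambda\ge K_0\Lambda$ and every piecewise smooth $V$ supported in $B_1$,
$$
\tn V\le C\lambda\|\omega V\|+C\sqrt\Lambda\,\|\cP V\|_{\cB_0}+C\Lambda\sum_{j=1}^2\big(\kappa\|\cP V\|_{\cB_j}+|T_jV|_\lambda\big).
$$
\end{proposition}

\begin{proof}
Fix $i<n$, write $\ell=\ell_i$, and set
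$$
w=V\cdot\ell,\qquad E^p=\sum_q\partial_q(V^p\ell^q-V^q\ell^p).
$$
In each phase $\dv E=0$ and $|Dw-E|\le C(\cP V+|Db||V|)$. Since $N_j$ is a gradient,
$$
E\cdot N_j=\dv\big((V\cdot N_j)\ell-(\ell\cdot N_j)V\big).
$$
The field in parentheses is tangent to every vertical translate of $\Gamma_j$. Its divergence on $\Gamma_j$ is therefore the divergence in $x'$ of the trace of its first $n-1$ components. That trace is $(V\cdot N_j)e_i$, so on either side of $\Gamma_j$ we have $E\cdot N_j=\partial_i(V\cdot N_j|_{\Gamma_j})$.

Thus $\varphi_j=(T_jV)^i$ and $\kappa\psi_j=\partial_i(T_jV)^n$ in Proposition \ref{energy}. Let $Q$ denote the right-hand side of the asserted inequality, with $C=1$. By Proposition \ref{energy}, \eqref{Db}, and \eqref{T1},
$$
\|\omega D(V\cdot\ell_i)\|\le CQ+C(\Lambda/\lambda)^{1/2}\tn V.
$$
Up to errors $O(\cP V+|Db||V|)$, the vectors $D(V\cdot\ell_i)$ determine $(\ell_i\cdot D)V$ and $\ell_i\cdot\partial_nV$. The divergence then determines $(-b,1)\cdot\partial_nV$. Hence $\|\omega DV\|$ obeys the same bound.

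On $\Gamma_1$ we have
$$
V_0\cdot\ell_i=V_1\cdot\ell_i-(T_1V)^i,\qquad V_0\cdot N_1=k_1V_1\cdot N_1-\frac{(T_1V)^n}{\kappa(1-\alpha_1)}.
$$
By \eqref{kappa} and \eqref{T2}, it follows that $\tn V\le CQ+C(\Lambda/\lambda)^{1/2}\tn V$. The last term is absorbed when $K_0$ is large.
\end{proof}

\section{Higher order derivatives}

In this section we prove Theorem \ref{thm2}. Fix $m\ge1$ and set
$$
\lambda=K\Lambda m^2,
$$
where $K\ge K_0$ will be chosen depending only on $n,L,M$. We take $K$ so large that $\lambda\ge m^2$ and $\lambda\ge\Lambda m^2$. Until $K$ is fixed, the constants $C$ do not depend on it. They never depend on $m$.

For $\gamma\in\mathbb N_0^{n-1}$ and $q\ge0$, let $D^{\gamma,q}g(x)$ be the tensor $D^{|\gamma|+q}g(x)$ evaluated on $\gamma_i$ copies of each $\ell_i(x)$ and $q$ copies of $e_n$. The fields $\ell_i$ are not differentiated in this definition. We have
\begin{gather}
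D(D^{\gamma,q}g)=D^{\gamma,q}Dg+\sum_i\gamma_i\,Db^i\,D^{\gamma-e_i,q+1}g,\label{H1}\\
D^{\gamma,q}\partial_ng=D^{\gamma,q+1}g,\qquad D^{\gamma,q}\partial_ig=D^{\gamma+e_i,q}g-b^iD^{\gamma,q+1}g.\label{H2}
\end{gather}

\begin{lemma}\label{chain}
Let $|\gamma|=p\le m$, and let $g$ be smooth up to $\Gamma_j$ on one side. For $|x'|<2$,
$$
\partial_{x'}^\gamma\big[g(x',h_j(x'))\big]=D^{\gamma,0}g+\sum_{s=1}^{p-1}\sum_{\pi\in I_s}c_\pi D^{\gamma_\pi,q_\pi}g,
$$
where $|\gamma_\pi|+q_\pi=p-s$, $q_\pi\le s$, and $\sum_{\pi\in I_s}\|c_\pi\|_{C^1}\le(Cm^2)^s$.
\end{lemma}

\begin{proof}
This is Fa\`a di Bruno's formula. Here $I_s$ is the set of partitions of the $p$ derivatives into $p-s$ blocks $B$, and $c_\pi=\prod_{|B|\ge2}\partial^Bh_j$. The number $q_\pi$ counts the blocks with $|B|\ge2$. Since $\sum_B(|B|-1)=s$, we have $q_\pi\le s$, $\prod_B|B|!\le(s+1)!$, and $\|c_\pi\|_{C^1}\le C^s\prod_B(|B|!)^2$. It remains to use the formula for the Lah numbers:
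\[
\sum_{\pi\in I_s}\prod_B|B|!=\binom{p-1}{s}\frac{p!}{(p-s)!}\le\frac{m^{2s}}{s!}.\qedhere
\]
\end{proof}

Choose $\eta_1,\dots,\eta_m\in C_c^\infty(B_1)$ with values in $[0,1]$ such that $|D\eta_l|\le Cm$, $\eta_m=1$ on $B_{3/4}$, and $\eta_l=1$ near the support of $\eta_{l+1}$. With a small $\theta\in(0,1)$ to be chosen, put
$$
a_0=A,\qquad a_l=\max_{|\gamma|+q=l}\theta^q\tn{\eta_lD^{\gamma,q}u}\quad(1\le l\le m).
$$
We will show that
\begin{equation}\label{rec}
a_l\le\sum_{s=1}^l(C\lambda)^sa_{l-s}.
\end{equation}
The hypothesis on $F$, \eqref{H1}, and the bound $\|Db\|_{B_1}\le C$ give, for $p=|\gamma|+q\le m-1$,
\begin{equation}\label{Fbound}
\Lambda\tn{\eta_lD^{\gamma,q}F}+\Lambda\|\omega\eta_lD^{\gamma,q}DF\|\le(C\lambda)^{p+1}A.
\end{equation}

\textbf{Step 1: vertical derivatives.} For $q\ge2$, the equation $\Delta u=\dv F$ and \eqref{H2} give
$$
(1+|b|^2)D^{\gamma,q}u=\sum_{i<n}\big(2b^iD^{\gamma+e_i,q-1}u-D^{\gamma+2e_i,q-2}u\big)+D^{\gamma,q-2}\dv F.
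$$
So the terms with $q\ge2$ in the definition of $a_l$ are at most $C\theta a_l+(C\lambda)^lA$. Fix $\theta$ with $C\theta\le1/2$. The terms with $q\le1$ are components of the fields
$$
V_\gamma=\eta_lD^{\gamma,0}Du,\qquad|\gamma|=l-1,
$$
along $\ell_i$ or $e_n$. Hence
\begin{equation}\label{S1}
a_l\le C\max_{|\gamma|=l-1}\tn{V_\gamma}+(C\lambda)^lA.
\end{equation}
We apply Proposition \ref{divcurl} to $V=V_\gamma$.

\textbf{Step 2: interior terms.} By \eqref{H1}, \eqref{T1}, and $m\le\lambda^{1/2}$,
\begin{equation}\label{S2}
\|\omega D^{\beta,q}Du\|_{\{\eta_p=1\}}\le C\theta^{-q}a_p\quad\mbox{if }|\beta|+q=p\ge1.
\end{equation}
Thus $\|\omega D^{\gamma,0}Du\|_{\operatorname{supp}\eta_l}\le Ca_{l-1}$. For $l=1$ this holds by assumption. Next, \eqref{H1} gives
$$
\cP V\le C|D\eta_l||D^{\gamma,0}Du|+C\eta_l|Db|\sum_i\gamma_i|D^{\gamma-e_i,1}Du|+\eta_l|D^{\gamma,0}\dv F|,
$$
and $\tn{\eta_lD^{\gamma-e_i,1}Du}\le Ca_l$ by \eqref{H2}. We estimate the middle term by \eqref{T1} in $\cB_0$, and by \eqref{Db} in $\cB_1\cup\cB_2$. The terms of Proposition \ref{divcurl} that do not involve $T_jV$ are then at most
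\begin{equation}\label{S3}
C\lambda a_{l-1}+(C\lambda)^lA+Cm\big(\sqrt{\Lambda/\lambda}+\Lambda/\lambda\big)a_l.
\end{equation}
By the choice of $\lambda$, the coefficient of $a_l$ is at most $CK^{-1/2}$.

\textbf{Step 3: interface terms.} Apply $\partial_{x'}^{\gamma+e_i}$ to $u_j-u_0=0$ on $\Gamma_j$. Lemma \ref{chain}, \eqref{T2}, and the identity $\eta_l=\eta_l\eta_{l-s}$ give
$$
|(T_jV)^i|_\lambda\le\sum_{s=1}^{l-1}(Cm^2)^sa_{l-s}\quad(i<n).
$$
For the last component, multiply the second identity in \eqref{trans} by $\kappa$ and apply $\partial_{x'}^\gamma$. We use the Leibniz rule, Lemma \ref{chain}, and
$$
\sum_{|\beta|=p}\binom\gamma\beta\|\partial^\beta N_j\|_{C^1(\{|x'|<2\})}\le\frac{m^p}{p!}\,C^p(p!)^2\le(Cm^2)^p\quad(1\le p\le m).
$$
After multiplication by $\eta_l$, the terms containing derivatives of $u$ of order $l$ form $(T_jV)^n$. The other terms containing $u$ are multiples of the traces of
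$$
\kappa(1+\alpha_j)\eta_lD^{\beta,q}Du_j\quad\mbox{and}\quad\kappa(1-\alpha_j)\eta_lD^{\beta,q}Du_0,
$$
where $|\beta|+q=l-1-s$, $q\le s$, and $1\le s\le l-1$. For each $s$, the $C^1$ norms of their coefficients sum to at most $(Cm^2)^s$. The terms containing $F$ have the same form, with $s=0$ allowed. By \eqref{kappa}, \eqref{T2}, \eqref{H2}, and \eqref{Fbound},
\begin{equation}\label{S4}
\Lambda|T_jV|_\lambda\le\Lambda\sum_{s=1}^{l-1}(Cm^2)^sa_{l-s}+(C\lambda)^lA\le\sum_{s=1}^l(C\lambda)^sa_{l-s}.
\end{equation}

\textbf{Step 4: conclusion.} Combine \eqref{S1}, \eqref{S3}, and \eqref{S4}, and fix $K$ so large that the term with $a_l$ is absorbed. This proves \eqref{rec}. By induction, $a_l\le(2C\lambda)^lA$. From \eqref{H2} and \eqref{S2} we obtain
$$
\|\omega D^{m+1}u\|_{B_{3/4}}\le C^ma_m\le(C\Lambda m^2)^mA.
$$
Since $m^m\le e^mm!$, this is the $L^2$ bound in \eqref{rate}. For $m=0$ that bound is an assumption.

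For the pointwise bound, let $m\ge0$ and use the above with $m+n+1$ in place of $m$. Every $x\in B_{1/2}\setminus(\Gamma_1\cup\Gamma_2)$ lies on a graph $x_n=h(x')$ contained in its phase, where $h$ is $h_1+c$, $h_2-c$, or a fixed convex combination of $h_1$ and $h_2$. Let $G=(\omega D^{m+1}u)(\cdot,h(\cdot))$. By \eqref{T1} and \eqref{H2}, on a ball of fixed small radius about $x'$,
$$
\|D^pG\|_{L^2}\le C^{m+1}\lambda^{m+p+1/2}A\quad(0\le p\le n).
$$
The Sobolev inequality on a ball of radius $c/\lambda$ in $\bR^{n-1}$ gives $|G(x')|\le C^{m+1}\lambda^{m+n/2}A$. This completes the proof of Theorem \ref{thm2}.\qed

\section{Proof of Theorem \ref{thm3}}

We use the classical solution in bipolar coordinates for a uniform applied field; compare \cite{KKLSY,JK}. Implicit constants depend only on $M$ and, in part (a), on $m$. Write $z=x_1+ix_2$, and let
$$
\cosh s=1+\eps/2,\qquad\varrho=\sinh s,\qquad\zeta=\frac{z-\varrho}{z+\varrho}.
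$$
Then $s\sim\varrho\sim\sqrt\eps$, $\cB_1=\{|\zeta|<e^{-s}\}$, and $\cB_2=\{|\zeta|>e^s\}$. The inversions in the two circles are $\Phi_1(\zeta)=e^{-2s}/\bar\zeta$ and $\Phi_2(\zeta)=e^{2s}/\bar\zeta$.

For fixed $\eps$, $\cK_m$ is upper semicontinuous in $(k_1,k_2)$. Indeed, by Theorem \ref{thm2}, a sequence of normalized solutions has a subsequence converging weakly in $H^1(B_4)$ and piecewise in $C^{m+1}(B_3)$. We may therefore assume that $\tau\ne e^{4sj}$ for all integers $j\ge0$. Define
$$
P(\zeta)=2\varrho\sum_{j\ge1}\frac{\zeta^j}{1-\tau e^{-4sj}},\qquad\mbox{so that}\quad P(\zeta)-\tau P(e^{-4s}\zeta)=z-\varrho.
$$
For $|\zeta|<1$ and $|\zeta|>1$, respectively, put
$$
p_1=P(\zeta)+\alpha_2P(e^{-2s}\bar\zeta),\qquad p_2=-P(1/\zeta)-\alpha_1P(e^{-2s}/\bar\zeta).
$$
Let $v_j=-\alpha_jp_j$ in $\cB_j$ and $v_j=-\alpha_jp_j\circ\Phi_j$ outside, and set $u=z+v_1+v_2$. The functional equation gives $z+v_2=\varrho+p_1$ for $|\zeta|<1$ and $z+v_1=-\varrho+p_2$ for $|\zeta|>1$. Thus, up to a common constant, $u=(1-\alpha_j)p_j$ in $\cB_j$ and $u=p_j-\alpha_jp_j\circ\Phi_j$ just outside. So \eqref{trans} holds with $F=0$.

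For holomorphic $Q$, let $E_k(Q)=\|\partial_z^{k+1}Q\|_{L^2(\cB_1)}$. By conformal invariance and \eqref{kappa}, $\|\omega Du\|_{L^2(B_4)}\lesssim1+E_0(P)$. In $\cB_1$ we have $\partial_zu=(1-\alpha_1)\partial_zP$. Hence
\begin{equation}\label{lower}
E_m(P)\lesssim\cK_m\,(1+E_0(P)).
\end{equation}
We also note that $E_0(\sum c_j\zeta^j)^2=\pi\sum je^{-2sj}|c_j|^2$.

\begin{proof}[Proof of \textup{(a)}]
If $\Lambda$ is large, then $d+\sqrt\eps$ is small. Write $\log\tau=4sw$ with the principal logarithm. Let $j_0$ be a positive integer nearest to $w$, and put
$$
W=1+|w|,\quad H=1+\dist(w,[0,\infty)),\quad\rho=|j_0-w|,\quad S^2=W(\rho^{-2}+H^{-1}).
$$
Then $H-1\le\rho\le H\le W$ and $S\ge1$. Moreover $sW\sim\sigma+\sqrt\eps\lesssim1$ and $\Lambda\sim W/(sH^2)$. We have
\begin{equation}\label{pole}
\frac1{1-\tau e^{-4sj}}=\frac1{4s(j-w)}+\chi(4s(j-w)),
\end{equation}
where $\chi(t)=(1-e^{-t})^{-1}-t^{-1}$ and its derivatives are bounded for $|\im t|\le\pi$.

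Since $\partial_z=(2\varrho)^{-1}(1-\zeta)^2\partial_\zeta$, the coefficient of $\zeta^j$ in $\partial_zP$, for $j\ge1$, is the second difference of $j/(1-\tau e^{-4sj})$. By \eqref{pole} it equals
$$
\frac{w}{2s(j-1-w)(j-w)(j+1-w)}+O(s+s^2j).
$$
The remainder contributes $O(1)$ to $E_1(P)$. We estimate the contribution of the main term to $E_1(P)^2$ from below. If $|w|\le1/2$, the index $j=1$ contributes $\gtrsim s^{-2}\sim\Lambda^2S^2$. If $|w|>1/2$, the indices $j_0+H\le j\le j_0+3H$ satisfy $j\sim W$ and contribute $\gtrsim W^3/(s^2H^5)\sim\Lambda^2W/H$. This is comparable to $\Lambda^2S^2$ when $\rho\ge1$. When $\rho<1$, the index $j_0$ contributes $\gtrsim W^3/(s\rho)^2\sim\Lambda^2S^2$. Thus $E_1(P)\gtrsim\Lambda S$ for large $\Lambda$.

Before interpolating, we remove a logarithmic tail from $P$. Let $K\ge2$, $r=1-1/(KW)$, and
$$
Q=\frac{\varrho}{2s}\sum_{j\ge1}\frac{1-r^j}{j}\zeta^j=\frac{\varrho}{2s}\log(z+z_*)+\mbox{const},\qquad z_*=\varrho\,\frac{1+r}{1-r}.
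$$
Since $z_*\gtrsim KsW\gtrsim K/\Lambda$ and $\re z>0$ in $\cB_1$,
$$
E_0(Q)^2\lesssim\log\Big(2+\frac1{sW}\Big),\qquad E_k(Q)\lesssim(\Lambda/K)^k\quad(1\le k\le m).
$$
The number $|(j-w)^{-1}-(1-r^j)/j|$ is at most $|j-w|^{-1}+W^{-1}$ for $j\le2W$, and at most $2W/j^2+r^j/j$ for $j>2W$. Summing and using \eqref{pole}, we get $E_0(P-Q)\lesssim S\sqrt{\log K}$. For large $K$ we also have $E_1(P-Q)\gtrsim\Lambda S$.

On a unit disk, $E_1\lesssim E_0^{1-1/m}E_m^{1/m}+E_0$. Apply this to $P-Q$. If $\Lambda$ is large compared with $\sqrt{\log K}$, we obtain
$$
E_m(P)\ge c\Lambda^mS(\log K)^{-(m-1)/2}-C(\Lambda/K)^m.
$$
Fix $K$ large, and then $\Lambda_0$ large. It follows that $E_m(P)\gtrsim\Lambda^mS$, while $E_0(P)\lesssim S\sqrt{\log(2+1/(sW))}$. Now \eqref{lower} gives (a).
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
The upper bound follows from Theorem \ref{thm2}, since $\Lambda\le\sigma/d^2$. For the lower bound, let
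$$
t_0=\tfrac12\log\tau,\qquad\varphi(t)=(1-\tau e^{-2t})^{-1}.
$$
Then $|t_0|\sim\sigma$ and $\dist(t_0,[0,\infty))\sim d$. The poles of $\varphi$ are the points of $t_0+i\pi\mathbb Z$, and each has residue $1/2$. By \eqref{segment}, $E_0(P)\lesssim1/d$. As $\eps\to0$, the series for $P$ is a Riemann sum that converges, locally uniformly in $\re z>0$, to
$$
P_0(z)=\int_0^\infty e^{-t/z}\varphi(t)\,dt.
$$
Let $B$ be any number larger than the upper limit in (b). By \eqref{lower} and the Sobolev inequality in $\cB_1$, for all large $m$,
\begin{equation}\label{gev}
|P_0^{(m)}(z)|\le B^m(m!)^2\quad\mbox{in the disk }\{\re(1/z)>1/2\}.
\end{equation}

For $z>0$ we have $P_0(z)=z\int_0^\infty e^{-t}\varphi(zt)\,dt$, so $P_0^{(m+1)}(0+)=(m+1)!\,\varphi^{(m)}(0)$. The Taylor series of $\varphi$ has radius of convergence $|t_0|$. Hence $B\ge1/|t_0|$. This proves (b) unless $\re t_0\ge N|\im t_0|$, where $N$ is a large constant depending on $M$.

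In the remaining case $|\im t_0|\sim d$, and by conjugation we may assume $\im t_0>0$. Choose $\vartheta=\vartheta(M)\in(0,\pi/4)$ such that all poles other than $t_0$ lie outside $|\arg t|\le2\vartheta$. Take $N$ so large that $\arg t_0\le\vartheta/2$. Define $z_m$ by $1/z_m=1-iy$, where $y=m/\im t_0$. Rotating the contour to $\arg t=\vartheta$ gives, for $z$ near $z_m$,
$$
P_0(z)=\pi i\,e^{-t_0/z}+z\int_{\arg t=\vartheta-\arg z_m}e^{-t}\varphi(zt)\,dt.
$$
On the last ray $|e^{-t}|\le e^{-|t|\sin\vartheta}$, and Cauchy's estimate gives $|\varphi^{(k)}(z_mt)|\le k!(C/|t_0|)^{k+1}$. The $m$th derivative of the second term at $z_m$ is therefore at most $(C/|t_0|)^{m+1}(m!)^2$, with $C$ independent of $N$.

For the first term, $\partial_z^me^{-t_0/z}=z^{-m}Q_m(t_0/z)e^{-t_0/z}$, where $Q_1(x)=x$ and
$$
Q_{m+1}=-x^{1-m}e^x(x^me^{-x}Q_m)'.
$$
The polynomial $Q_m$ is monic of degree $m$, and all its zeros are real by Rolle's theorem. So $|Q_m(x)|\ge|\im x|^m$. At $x=t_0/z_m$ we have $\re x=\re t_0+m$, and $|\im x|\ge y|t_0|/2$ for large $m$. Thus
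$$
\big|\partial_z^me^{-t_0/z}\big|_{z=z_m}\ge c\Big(\frac{|t_0|}{2e(\im t_0)^2}\Big)^m(m!)^2.
$$
Since $|t_0|/(\im t_0)^2\ge N^2/|t_0|$, this term dominates the other one for large $m$, once $N$ is large. By \eqref{gev}, $B\gtrsim|t_0|/(\im t_0)^2\sim\sigma/d^2$.
\end{proof}

\end{document}
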